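\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\asy}{{\mathcal O}}

\begin{document}

\title[Nonlinear Stark-Wannier states]{Stationary solutions of the nonlinear
Stark-Wannier equation: a short proof and the sharp remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that the finite-mode solutions of the anticontinuous
limit generate stationary solutions of the nonlinear Schr\"odinger equation
with a large periodic potential and a Stark-type perturbation, as asserted by
Sacchetti. The proof consists of one linear estimate and one contraction. We
also find the exact order of the remainder. The bound $\asy(h^{1/4})$ stated by
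Sacchetti fails in the usual $H^1$ norm. It holds with the better exponent
$1/2$ in the rescaled $H^1$ norm, and also in the usual one once a corrector is
added.

\bigskip

{\it AMS classification (MSC 2020):} 35Q55, 81Q20.
\end{abstract}

\maketitle

\section{Introduction}

A Bose-Einstein condensate held in a vertical optical lattice feels the lattice,
gravity and the interaction among its atoms. In the mean-field approximation it
obeys the Gross-Pitaevskii equation
\begin{equation}\label{GP}
i\hbar\,\partial_t\psi=-\frac{\hbar^2}{2m}\partial_x^2\psi+\frac1\epsilon V\psi
+\alpha_1W\psi+\alpha_2|\psi|^2\psi ,
\end{equation}
where $V$ is periodic and $W$ is linear on a large interval. A deep lattice,
$\epsilon\ll1$, corresponds to a small semiclassical parameter
$h=\hbar\sqrt{\epsilon/2m}$. Tunnelling is then negligible, and one expects a
stationary state to be close to a combination $\sum_nd_nu_n$ of functions $u_n$
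localized in single wells. The amplitudes $d_n$ should solve a decoupled
algebraic system, the anticontinuous limit.

For $\alpha_1=0$, reductions to a lattice equation were studied by Pelinovsky,
Schneider and MacKay \cite{PSM} and by Fukuizumi and Sacchetti \cite{FS}. For
$\alpha_1\ne0$, Sacchetti \cite{S17,S18} computed the solutions $\mathbf d^S$ of
the anticontinuous limit supported on a finite set $S$, and found a cascade of
bifurcations among them. The main result of \cite{S18}, its Theorem 6, asserts
that each $\mathbf d^S$ gives a stationary solution $\psi^S$ of \eqref{GP} with
\begin{equation}\label{printed}
\|r^S\|_{H^1}\le Ch^{1/4},\qquad r^S:=\psi^S-\sum_{n\in S}d_n^Su_n .
\end{equation}
The argument given there, the only one we know, uses the tunnelling matrix of
the first band, $\ell^1$ estimates of five remainder terms and of their
derivatives, a contraction for the higher bands, and two applications of the
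implicit function theorem.

Here we construct $\psi^S$ without passing through a lattice equation. We cut
off the single-well ground states so that their supports are disjoint. On their
span, every multiplication operator then has a diagonal matrix. This lets us
invert the linearized operator in a few lines, and one contraction finishes the
proof.

We recover all the solutions asserted in \cite{S18}, but the remainder estimate
has to be corrected: \emph{with the usual $H^1$ norm and fixed
$\alpha_1,\alpha_2$, the bound \eqref{printed} is false}. We prove that no
solution, at any energy, satisfies it (Theorem \ref{T2}). What is true
(Corollary \ref{C1}) is
\[
\|r^S\|_{L^2}+h^{1/2}\|\partial_xr^S\|_{L^2}\le Ch^{1/2},\qquad
\|r^S-\zeta^S\|_{H^1}\le Ch^{1/2},
\]
where the corrector $\zeta^S$ solves a linear equation. In particular the $L^2$
and $L^\infty$ bounds that would follow from \eqref{printed} are valid. The same
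proof covers weaker nonlinearities, and shows exactly when \eqref{printed} holds
as written (Corollary \ref{C2}). For the time-dependent problem, Sacchetti
\cite{S19} later obtained an $L^2$ error $\asy(h^{1/2})$, and remarked that
passing to $H^1$ would cost a factor $h^{-1/2}$ there.

The tools are classical. Cut-off single-well states and the IMS localization
formula come from linear semiclassical analysis \cite{HS,Si}, and continuation
from the anticontinuous limit from MacKay and Aubry \cite{MA}. Correcting an
approximate solution by a contraction is a standard scheme; see \cite{FW}, and
\cite{BR} for widely separated pulses in periodic media. Apart from textbook
spectral theory, the only result we use without proof is the harmonic
approximation \eqref{HA} for a single well.

In \S\ref{model} we fix the assumptions, and in \S\ref{prelim} we study the
single-well states. The finite-mode solutions are recalled in \S\ref{anti}. The
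linear estimate is in \S\ref{linear}, the existence theorem in \S\ref{exist},
and the lower bound in \S\ref{optimal}. An appendix compares our states with the
basis used in \cite{S18}.

\subsection*{Notation}
Functions are real-valued, except for the Floquet problem in the appendix. We
write $\|\cdot\|$ for the norm of $L^2(\R)$ and for operator norms between
Hilbert spaces, and $\|\cdot\|_p$ for the $L^p$ norm. For $0<h\le1$ we set
\[
\|v\|_{H^1}=\|v\|+\|v'\|,\qquad \|v\|_h=\|v\|+h^{1/2}\|v'\| .
\]
Thus $\|\cdot\|_h$ is the $H^1$ norm adapted to the width $h^{1/2}$ of a
single-well state. Since $\|v\|_\infty^2\le\|v\|\,\|v'\|$, we have
\begin{equation}\label{Sob}
\|v\|_\infty\le h^{-1/4}\|v\|_h,\qquad \|v\|_{H^1}\le h^{-1/2}\|v\|_h .
\end{equation}
The letters $c,C$ stand for positive constants that depend neither on $h$ nor on
the site $n$. We write $A\asymp B$ if $cB\le A\le CB$, and $\asy(h^\infty)$ for a
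quantity that is $\asy(h^k)$ for every $k$. Throughout, $h$ is sufficiently
small.

\section{Description of the model and assumptions}\label{model}

Put $F=\epsilon\alpha_1$ and $\eta=\epsilon\alpha_2$. The real stationary states
of \eqref{GP} are the solutions of
\begin{equation}\label{NLS}
(H_B+FW)\psi+\eta\psi^3=\lambda\psi,\qquad H_B=-h^2\frac{d^2}{dx^2}+V .
\end{equation}
The system considered in \cite[Theorem 6]{S18} is \eqref{NLS}, split into its
components along the first band and the remaining bands.

\medskip
\noindent{\bf Hyp.1} {\it The potential $V\ge0$ is smooth and $a$-periodic. Its
zeros are the points $x_n=na$, $n\in\Z$, and $V''(0)=2\omega^2$ with
$\omega>0$.}

\medskip
\noindent{\bf Hyp.2} {\it The potential $W$ is smooth and compactly supported,
and $W(x)=x$ on $[-Na,Na]$ for a fixed integer $N\ge1$.}

\medskip
\noindent{\bf Hyp.3} {\it The couplings satisfy $|F|\le Ch^2$ and
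$ch^{5/2}\le\eta\le Ch^2$.}

\medskip
In \cite{S18} the numbers $\alpha_1,\alpha_2>0$ are fixed, so that
\begin{equation}\label{regime}
F\asymp h^2,\qquad \eta\asymp h^2 .
\end{equation}
This is a special case of Hyp.3.

\begin{remark}
The condition $V''(0)>0$ is implicit in \cite{S18}, which relies on a first gap
of order $h$ and on $\|u_0\|_4^4\asymp h^{-1/2}$. It is an explicit hypothesis
in \cite{FS}, the source of the linear estimates of \cite{S18}.
\end{remark}

\section{Preliminary results. Single-well states}\label{prelim}

\subsection{The ground state of one well}
Let $\tilde H=H_B+\theta$, where $\theta$ fills all the wells except the one at
the origin. That is, $\theta\ge0$ is smooth, bounded and zero near $0$, and
$V+\theta$ has a positive infimum outside each neighborhood of $0$. The harmonic
approximation \cite{HS,Si} says that $\Lambda_1=\inf\sigma(\tilde H)$ is a simple
eigenvalue, with a normalized eigenfunction $w>0$, and that as $h\to0$
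\begin{equation}\label{HA}
\begin{gathered}
\Lambda_1=\omega h+o(h),\qquad
\inf\big(\sigma(\tilde H)\setminus\{\Lambda_1\}\big)=3\omega h+o(h),\\
h^{1/4}w(h^{1/2}y)\to\gamma(y):=(\omega/\pi)^{1/4}e^{-\omega y^2/2}
\quad\text{in }L^2(\R).
\end{gathered}
\end{equation}

Fix a small $\delta\in(0,a/4)$ such that $\theta=0$ on $[-\delta,\delta]$. From
$h^2\|w'\|^2\le\Lambda_1$ we get $\|w\|_\infty\le Ch^{-1/4}$. For
$|x|\ge\delta/4$ we have $h^2w''=(V+\theta-\Lambda_1)w\ge c^2w$, so the maximum
principle gives $w\le Ch^{-1/4}e^{-c(|x|-\delta/4)/h}$ there. Integrating the
equation from infinity bounds $w'$ as well. Hence, with a smaller $c$,
\begin{equation}\label{decay}
|w(x)|+|w'(x)|\le Ce^{-c|x|/h}\qquad\text{for }|x|\ge\delta/2 .
\end{equation}

\subsection{States with disjoint supports}
Choose $\chi\in C_0^\infty(-\delta,\delta)$ with $0\le\chi\le1$, equal to $1$ on
$[-\delta/2,\delta/2]$, and such that $\sqrt{1-\chi^2}$ is smooth. Set
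\[
\chi_n=\chi(\cdot-x_n),\qquad w_n=w(\cdot-x_n),\qquad
\phi_n=\frac{\chi_nw_n}{\|\chi w\|},\qquad K=H_B-\Lambda_1 .
\]
The $\phi_n$ are normalized and have disjoint supports. Let $P$ be the orthogonal
projection on their closed span.

\begin{lemma}\label{L1}
The range of $P$ lies in $H^2$, and:
\begin{itemize}
\item[i.] $\|KP\|=\asy(h^\infty)$;
\item[ii.] $\|Pv\|_h\le C\|v\|$, $\ \int x^2\phi_0^2\,dx\le Ch$, and
$\ \|\phi_0\|_4^4\asymp h^{-1/2}$;
\item[iii.] $\langle Kq,q\rangle\ge ch\|q\|_h^2$ for all $q\in H^2$ with $Pq=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Because the supports are disjoint, $\|(Pv)^{(j)}\|=\|\phi_0^{(j)}\|\,\|Pv\|$ for
$j=1,2$, and $\|KP\|=\|K\phi_0\|$. Now $K(\chi w)=-h^2(2\chi'w'+\chi''w)$, so i
follows from \eqref{decay}.

By i,
\[
h^2\|\phi_0'\|^2+\int V\phi_0^2\,dx=\Lambda_1+\langle K\phi_0,\phi_0\rangle\le Ch .
\]
Since $V\ge cx^2$ on $[-\delta,\delta]$, this gives the first two bounds in ii.
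By \eqref{Sob}, $\|\phi_0\|_4^4\le\|\phi_0\|_\infty^2\le Ch^{-1/2}$. By the
second moment bound, half of the mass of $\phi_0^2$ lies in an interval of length
$Ch^{1/2}$. The Cauchy-Schwarz inequality then gives
$\frac14\le Ch^{1/2}\|\phi_0\|_4^4$.

For iii, put $\chi_\infty=(1-\sum_{n\in\Z}\chi_n^2)^{1/2}$ and let $j$ run over
$\Z\cup\{\infty\}$. Expanding the derivatives and using $\sum_j\chi_j^2=1$, we
obtain the IMS formula
\[
\langle Kq,q\rangle=\sum_j\langle K\chi_jq,\chi_jq\rangle-h^2\sum_j\|\chi_j'q\|^2 .
\]
Each term of the first sum is at least $\omega h\|\chi_jq\|^2$. For $j\in\Z$ this
follows from \eqref{HA}: the condition $Pq=0$ means $\chi_jq\perp w_j$, and on the
support of $\chi_j$ the operator $H_B$ agrees with the translate of $\tilde H$.
For $j=\infty$ it holds because $V\ge c$ on the support of $\chi_\infty$.
Therefore $\langle Kq,q\rangle\ge(\omega h-Ch^2)\|q\|^2$. Finally,
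\[
h^2\|q'\|^2\le\langle Kq,q\rangle+\Lambda_1\|q\|^2\le C\langle Kq,q\rangle .
\qedhere
\]
\end{proof}

\subsection{The basis of the first band}
The result of \cite{S18} is expressed in Carlsson's basis \cite{Car,FS}. Let
$\Pi$ be the spectral projection of $H_B$ on its first band. Then
$\{u_n\}_{n\in\Z}$ is obtained by orthonormalizing $\{\Pi w_n\}_{n\in\Z}$ with
the inverse square root of its Gram matrix. Following \cite{S18}, set
\[
C_0=\int_{a_-}^{a_+}xu_0^2\,dx,\qquad C_1=\|u_0\|_4^4 .
\]
Here $a_-<0<a_+$ are two points independent of $h$, the midpoints between
adjacent wells in the Agmon metric. We may assume $\delta<|a_\pm|$.

\begin{lemma}\label{L2}
We have $\|u_n-\phi_n\|_{H^1}=\asy(h^\infty)$. Consequently
\[
C_0=\int x\phi_0^2\,dx+\asy(h^\infty)=\asy(h^{1/2}),\qquad
C_1=\|\phi_0\|_4^4+\asy(h^\infty)\asymp h^{-1/2}.
\]
\end{lemma}

This comparison is known \cite{Car,FS}, and serves only to state our results in
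the notation of \cite{S18}. A proof is included in the appendix.

\section{The anticontinuous limit}\label{anti}

Let $\nu=\eta C_1$ and $f=Fa$. By Hyp.3 and Lemma \ref{L2},
\begin{equation}\label{nu}
\nu\asymp\eta h^{-1/2},\qquad ch^2\le\nu\le Ch^{3/2},\qquad |F|\le C\nu .
\end{equation}
For amplitudes supported in $[-N,N]$, the anticontinuous limit is the system
\[
(\mu-\nu d_n^2)d_n=fnd_n,\qquad \sum_nd_n^2=1 .
\]
Its solutions with a given nonempty support $S\subset\Z\cap[-N,N]$ are
\cite{S17,S18}
\begin{equation}\label{d}
\mu^S=\frac1{\#S}\Big(\nu+f\sum_{n\in S}n\Big),\qquad
d_n^S=\pm\Big(\frac{\mu^S-fn}{\nu}\Big)^{1/2}\quad(n\in S),
\end{equation}
with arbitrary signs, provided that $\mu^S>fn$ for all $n\in S$. In that case $S$
is called a \emph{solution-set}.

\begin{remark}
For $f>0$ the last condition reads $\sum_{n\in S}(\max S-n)<\nu/f$. The nonzero
terms of this sum are distinct positive integers. So the solution-sets that
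appear when $\nu/f$ crosses an integer $k$ correspond, up to translation, to the
partitions of $k$ into distinct parts not exceeding $2N$. This is the cascade of
bifurcations of \cite[Theorem 2]{S18}.
\end{remark}

\begin{definition}
Fix $\kappa>0$ independent of $h$, and put $b_n=\mu^S-FW(x_n)$. A solution-set
$S$ is nonresonant if $|b_n|\ge\kappa\nu$ for all $n\in\Z$.
\end{definition}

\begin{remark}\label{auto}
This is no restriction in the regime \eqref{regime}, or more generally when
$\eta h^{-5/2}\to\infty$. Indeed, then $F=o(\nu)$, so $b_n=\nu/\#S+o(\nu)$
uniformly in $n$. Hence every nonempty $S\subset\Z\cap[-N,N]$ is a nonresonant
solution-set, with $\kappa=1/(4N+2)$.
\end{remark}

\section{The approximate solution and its linearization}\label{linear}

Fix a nonresonant solution-set $S$ and the signs in \eqref{d}. Define
\[
\lambda^S=\Lambda_1+FC_0+\mu^S,\qquad \Phi=\sum_{n\in S}d_n^S\phi_n,\qquad
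U_0=F(W-C_0)-\mu^S .
\]
For $\lambda=\lambda^S$ and $\psi=\Phi+v$, equation \eqref{NLS} becomes
\begin{equation}\label{veq}
R+Lv+\eta(3\Phi v^2+v^3)=0,
\end{equation}
where
\[
R=(K+U_0+\eta\Phi^2)\Phi,\qquad L=K+U,\qquad U=U_0+3\eta\Phi^2 .
\]
We have $\|\Phi\|=1$. By Lemma \ref{L1}.ii, \eqref{Sob} and \eqref{nu},
\begin{equation}\label{sup}
\|\Phi\|_\infty\le Ch^{-1/4},\qquad \|U_0\|_\infty+\eta\|\Phi\|_\infty^2\le C\nu .
\end{equation}

\begin{lemma}\label{L3}
We have $\|R\|\le C\nu$, $\ \|PR\|\le Ch^3$, and
$\ |\langle U\phi_n,\phi_n\rangle|\ge\kappa\nu/2$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{sup} and Lemma \ref{L1}.i. Taylor's formula
and Lemmas \ref{L1}.ii and \ref{L2} give
$\langle W\phi_n,\phi_n\rangle=W(x_n)+W'(x_n)C_0+\asy(h)$. Hence
\[
\langle U_0\phi_n,\phi_n\rangle=-b_n+FC_0\big(W'(x_n)-1\big)+\asy(h^3).
\]
If $n\in S$, then $W'(x_n)=1$, and by \eqref{d}
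\[
\eta\langle\Phi^2\phi_n,\phi_n\rangle=\eta(d_n^S)^2\|\phi_0\|_4^4=b_n+\asy(h^\infty).
\]
Since $\Phi=d_n^S\phi_n$ on the support of $\phi_n$, it follows that
\[
\langle R,\phi_n\rangle=\asy(h^3),\qquad
\langle U\phi_n,\phi_n\rangle=2b_n+\asy(h^3).
\]
If $n\notin S$, then $\Phi$ vanishes near the support of $\phi_n$, so
\[
\langle R,\phi_n\rangle=0,\qquad
\langle U\phi_n,\phi_n\rangle=-b_n+\asy(h^{5/2}).
\]
This proves the lemma, because $\#S\le2N+1$, $|b_n|\ge\kappa\nu$ and
$h^{5/2}=o(\nu)$.
\end{proof}

\begin{lemma}\label{L4}
The operator $L:H^2\to L^2$ is invertible, and
\begin{equation}\label{inv}
\|L^{-1}g\|_h\le C\Big(\frac{\|Pg\|}{\nu}+\frac{\|g\|}{h}\Big)\le\frac C\nu\|g\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $v\in H^2$, $g=Lv$, $p=Pv$ and $q=v-p$. Take the scalar product of
$Kq=g-Uv-Kp$ with $q$. Lemma \ref{L1} and \eqref{sup} give
\begin{equation}\label{q}
h\|q\|_h\le C\|g\|+C\nu\|v\| .
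\end{equation}
Next, $PUp=Pg-PUq-PKv$, and $\|PKv\|\le\|KP\|\,\|v\|$ because $K$ is symmetric.
The matrix $\langle U\phi_n,\phi_l\rangle$ is diagonal, since the supports are
disjoint. So Lemma \ref{L3} gives
\begin{equation}\label{p}
\tfrac12\kappa\nu\|p\|\le\|PUp\|\le\|Pg\|+C\nu\|q\|+\asy(h^\infty)\|v\| .
\end{equation}
Insert \eqref{p} and then \eqref{q} into $\|v\|_h\le C\|p\|+\|q\|_h$. As
$\nu/h\le Ch^{1/2}$, we find
\[
\|v\|_h\le C\Big(\frac{\|Pg\|}{\nu}+\frac{\|g\|}{h}\Big)+Ch^{1/2}\|v\| .
\]
The last term can be absorbed in the left side. In particular
$\|Lv\|\ge c\nu\|v\|$, so the self-adjoint operator $L$ is invertible, and
\eqref{inv} follows.
\end{proof}

\section{Existence of stationary solutions}\label{exist}

\begin{theorem}\label{T1}
Assume Hyp.1--3 and let $h$ be small enough. For every nonresonant solution-set
$S$ and every choice of signs in \eqref{d}, equation \eqref{NLS} with
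$\lambda=\lambda^S$ has a real solution $\psi^S\in H^2(\R)$. The remainder
$r^S=\psi^S-\sum_{n\in S}d_n^Su_n$ satisfies
\begin{equation}\label{main}
\|r^S\|_h\le C\eta h^{-3/2},\qquad \|r^S-\zeta^S\|_h\le C\eta^2h^{-3},
\end{equation}
where $\zeta^S=-L^{-1}R$.
\end{theorem}

\begin{proof}
By Lemmas \ref{L3} and \ref{L4} and by \eqref{nu},
\begin{equation}\label{zeta}
\|\zeta^S\|_h\le C\Big(\frac{h^3}\nu+\frac\nu h\Big)\le C\eta h^{-3/2}\le Ch^{1/2}.
\end{equation}
Equation \eqref{veq} is the fixed point problem
\[
v={\mathcal F}(v):=\zeta^S-\eta L^{-1}(3\Phi v^2+v^3),\qquad v\in H^1 .
\]
Suppose that $\|v\|_h,\|\tilde v\|_h\le s\le1$. By \eqref{Sob}, both functions
are bounded by $h^{-1/4}s$. Hence \eqref{sup}, \eqref{inv} and \eqref{nu} give
\begin{equation}\label{Lip}
\|{\mathcal F}(v)-{\mathcal F}(\tilde v)\|_h
\le\frac{C\eta}{\nu}h^{-1/2}s\|v-\tilde v\|\le C_2s\|v-\tilde v\|_h ,
\end{equation}
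with $C_2\ge1$ independent of $h$ and $s$.

On the ball $\|v\|_h\le1/(2C_2)$, the map ${\mathcal F}$ thus has Lipschitz
constant $\frac12$, and $\|{\mathcal F}(v)\|_h\le\|\zeta^S\|_h+\frac12\|v\|_h$. By
\eqref{zeta} it maps this ball into itself. Its fixed point $v$ lies in $H^2$ and
satisfies $\|v\|_h\le2\|\zeta^S\|_h$. Taking $\tilde v=0$ and $s=\|v\|_h$ in
\eqref{Lip} gives $\|v-\zeta^S\|_h\le4C_2\|\zeta^S\|_h^2$.

Set $\psi^S=\Phi+v$. By Lemma \ref{L2}, $\|r^S-v\|_h=\asy(h^\infty)$, so
\eqref{main} follows from \eqref{zeta}.
\end{proof}

Remark \ref{auto} and \eqref{Sob} now give the corrected form of
\cite[Theorem 6]{S18}. The assumption $\nu/f\notin\N$ made there is not needed.

\begin{corollary}\label{C1}
Assume Hyp.1, Hyp.2 and \eqref{regime}, and let $h$ be small enough. For every
nonempty $S\subset\Z\cap[-N,N]$ and every choice of signs in \eqref{d}, equation
\eqref{NLS} has a real solution $\psi^S\in H^2(\R)$ with energy $\lambda^S$, and
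\[
\|r^S\|_h\le Ch^{1/2},\qquad \|r^S\|_\infty\le Ch^{1/4},\qquad
\|r^S-\zeta^S\|_{H^1}\le Ch^{1/2}.
\]
\end{corollary}

\section{Optimality of the remainder estimate}\label{optimal}

By \eqref{main} and \eqref{Sob}, $\|r^S\|_{H^1}\le C\eta h^{-2}$. We now show that
no other choice of the solution, of the energy or of the normalized amplitudes
does better. The reason is that the cubic term changes the shape of each peak,
and not only its height.

\begin{theorem}\label{T2}
Assume Hyp.1--3. There is $c>0$ such that, for $h$ small enough,
\[
\Big\|\psi-\sum_{|n|\le N}d_nu_n\Big\|_{H^1}\ge c\,\eta h^{-2}
\]
for every $\lambda\in\R$, every solution $\psi\in H^1$ of \eqref{NLS}, and all
real $d_n$ with $\sum_{|n|\le N}d_n^2=1$.
\end{theorem}

\begin{proof}
Suppose not, and put $v=\psi-\sum d_n\phi_n$. By Lemma \ref{L2}, along a sequence
$h\to0$ we have $\|v\|_{H^1}=o(\eta h^{-2})$. In particular $\|v\|_\infty\to0$.
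Passing to a subsequence, we may fix $n$ such that $d_n\to d\ne0$.

On $|x-x_n|<\delta/2$ we have $K\phi_n=0$, and the other $\phi_l$ vanish. There
\eqref{NLS} reads
\begin{equation}\label{local}
Kv+\eta\psi^3-\big(\lambda-\Lambda_1-FW(x_n)\big)\psi=-F\big(W-W(x_n)\big)\psi .
\end{equation}
For $y\in I=(-1,1)$ and $x=x_n+h^{1/2}y$, define
\[
G(y)=h^{1/4}\psi(x),\qquad \rho(y)=\eta^{-1}h^{7/4}v(x),\qquad
Q(y)=h^{-1}\big(V(x)-\Lambda_1\big).
\]
The functions $G$ are uniformly bounded. By \eqref{HA}, $G\to d\gamma$ in
$L^2(I)$, and hence also $G^3\to d^3\gamma^3$. Moreover
$Q\to\omega^2y^2-\omega$ uniformly on $I$. Multiplying \eqref{local} by
$\eta^{-1}h^{3/4}$, we obtain
\[
-\rho''+Q\rho+G^3-\ell G=\asy(|F|h/\eta)=\asy(h^{1/2})\quad\text{on }I,
\]
where $\ell$ is a real number depending on $h$.

By assumption, $\|\rho'\|_{L^2(I)}\le\eta^{-1}h^2\|v'\|\to0$. Thus
$\rho-\rho(0)\to0$ uniformly, and $\rho''\to0$ in ${\mathcal D}'(I)$. It follows
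that
\[
G^3-\ell G+\rho(0)Q\to0\quad\text{in }{\mathcal D}'(I).
\]
Divide by the length of the vector $(1,-\ell,\rho(0))$, which is at least $1$.
Along a subsequence the normalized vectors converge to a unit vector
$(t_1,t_2,t_3)$, and
\[
t_1d^3\gamma^3+t_2d\gamma+t_3(\omega^2y^2-\omega)=0\quad\text{on }I .
\]
By analyticity this identity holds on $\R$. But $\gamma^3$, $\gamma$ and
$\omega^2y^2-\omega$ have different orders of magnitude at infinity, so they are
linearly independent. Since $d\ne0$, this is a contradiction.
\end{proof}

\begin{corollary}\label{C2}
The solutions of Theorem \ref{T1} satisfy $\|r^S\|_{H^1}\asymp\eta h^{-2}$. Under
the assumptions of that theorem, \eqref{printed} therefore holds if and only if
$\eta=\asy(h^{9/4})$. In the regime \eqref{regime}, no solution of \eqref{NLS}
satisfies \eqref{printed} for small $h$.
\end{corollary}

\begin{remark}
The discrepancy arises in the proof of \cite[Theorem 5]{S18}. There the resolvent
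on the higher bands is taken to have norm $\asy(h^{-1})$ from $L^2$ to $H^1$. This
is the right order for $\|\cdot\|_h$. For the usual $H^1$ norm the order is
$h^{-3/2}$, since the states of the second band vary on the scale $h^{1/2}$. If
the norm in \eqref{printed} is read as $\|\cdot\|_h$, then Corollary \ref{C1}
proves \eqref{printed} with $h^{1/2}$ in place of $h^{1/4}$.
\end{remark}

\appendix

\section{Proof of Lemma \ref{L2}}

The band functions $E_1(k)\le E_2(k)\le\dots$ are the eigenvalues of $H_B$ on
$[-a/2,a/2]$ with $k$-quasi-periodic boundary conditions. The proof of Lemma
\ref{L1}.iii applies on this interval, with the two cut-offs $\chi$ and
$\sqrt{1-\chi^2}$. It gives $\langle Kq,q\rangle\ge ch\|q\|^2$ for $q\perp\phi_0$.
By the min-max principle,
\[
0\le E_1(k)\le\langle H_B\phi_0,\phi_0\rangle=\Lambda_1+\asy(h^\infty),\qquad
E_2(k)\ge\Lambda_1+ch .
\]
So the first gap is open, $\|H_B\Pi\|\le Ch$, and $K\ge ch$ on the range of
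$1-\Pi$. In particular
\[
\|(1-\Pi)P\|\le Ch^{-1}\|KP\|=\asy(h^\infty).
\]

For $\mathbf z\in\ell^2(\Z)$ let $J_0\mathbf z=\sum z_n\phi_n$ and
$J\mathbf z=\sum z_n\Pi w_n$. Then $J_0$ is an isometry, and
\[
(J-J_0)\mathbf z=\Pi\sum_nz_n(w_n-\phi_n)-(1-\Pi)PJ_0\mathbf z .
\]
By Young's inequality on $\Z$ and \eqref{decay},
\[
\Big\|\sum_nz_n(w_n-\phi_n)\Big\|
\le\|\mathbf z\|_{\ell^2}\sum_{l\in\Z}\|w-\phi_0\|_{L^2(x_l,x_{l+1})}
=\asy(h^\infty)\|\mathbf z\|_{\ell^2}.
\]
Thus $\|J-J_0\|=\asy(h^\infty)$, and the Gram matrix is $J^*J=1+\asy(h^\infty)$.
It follows that $\|J(J^*J)^{-1/2}-J_0\|=\asy(h^\infty)$. Applying this to the
$n$-th unit vector, we see that $e=u_n-\phi_n$ has norm $\asy(h^\infty)$ in $L^2$.
Finally,
\[
h^2\|e'\|^2\le\langle H_Be,e\rangle
\le\big(\|H_Bu_n\|+\|H_B\phi_n\|\big)\|e\|\le Ch\|e\|,
\]
so $\|e\|_{H^1}=\asy(h^\infty)$. The statements about $C_0$ and $C_1$ now follow
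from the embedding $H^1\subset L^4$ and Lemma \ref{L1}.ii. \qed

\end{document}
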